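# Finite topology of the moduli space of singular solutions to the GJMS equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the complete conformally flat metrics with constant positive $Q$-curvature of order $2m$ on a sphere with finitely many, uniformly separated punctures. The known compactness theorems for these metrics require a positive lower bound on the necksizes. We describe the moduli space without this bound, for every $m\ge1$ and $n>2m$. Its natural compactification is definable in an o-minimal structure. It is therefore a finite simplicial complex and a Whitney stratified space, and the moduli space has finite topological type, uniformly in the punctures. No nondegeneracy is assumed. The proof combines a Gevrey expansion across long necks with a curve selection theorem for the resulting power-logarithmic functions.

## 1. Introduction

The singular Yamabe problem asks for complete conformal metrics of constant scalar curvature on the complement of a closed set. Its higher order versions prescribe a $Q$-curvature instead. On a finitely punctured sphere the solutions come in families, and a basic goal is to understand the global shape of these families. In this paper we prove that their topology is finite.

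Let $m\ge1$ and $n>2m$, and put
$$\gamma=\frac{n-2m}{2},\qquad p=\frac{n+2m}{n-2m}.$$
Let $P$ be the GJMS operator of order $2m$ on the round sphere $(\mathbb S^n,g_0)$, and let $c_*=P(1)$. For $\Lambda=(p_1,\dots,p_N)$, the metric $g=U^{2/\gamma}g_0$ has the $Q$-curvature of the round sphere exactly when
$$PU=c_*U^p\quad\text{on }\mathbb S^n\setminus\Lambda. \tag{1.1}$$
The marked moduli space $\mathcal M_\Lambda$ consists of the positive solutions for which $g$ is complete. For $N\ge2$ and $\delta>0$ we set
$$\mathcal M=\{(\Lambda,U): U\in\mathcal M_\Lambda,\ d(p_i,p_j)\ge\delta\text{ for }i\ne j\}.$$
The topology is that of convergence of $\Lambda$ and smooth convergence of $U$ away from the punctures. Let $\overline{\mathcal M}$ be the closure of $\mathcal M$ among the nonnegative solutions of (1.1). The *necksize* at $p_i$ is
$$\varepsilon_i=\liminf_{x\to p_i}d(x,p_i)^\gamma U(x).$$

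Two general results are known.

**Theorem A** ([21] for $m=1$, [1] for $m=2$, [2] for $m=3$). *For each $\varepsilon>0$, the set $\mathcal Q_{\delta,\varepsilon}=\{(\Lambda,U)\in\mathcal M:\min_i\varepsilon_i\ge\varepsilon\}$ is compact.*

**Theorem B** ([20, 17] for $m=1$, [6] for $m=2$). *The space $\mathcal M_\Lambda$ is locally a finite dimensional real analytic variety.*

These results do not control what happens as a necksize tends to zero. For instance, infinitely many components could accumulate there. Mazzeo, Pollack and Uhlenbeck [20, §I] asked whether the compactification of $\mathcal M_\Lambda$ is a compact semianalytic variety. Andrade, do Ó, Ratzkin and Wei [2, §1] speculated that the boundary is a stratified space in the sixth order case.

Recall that an expansion of the real field is *o-minimal* if its definable subsets of $\mathbb R$ are finite unions of points and intervals [9].

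**Theorem 1.1.** *The space $\overline{\mathcal M}$ is compact. It is homeomorphic to a subset of some $\mathbb R^k$ that is definable in an o-minimal expansion of the real field, in such a way that $\Lambda$ and the necksizes are continuous definable functions. A point of $\overline{\mathcal M}$ is either zero, a round metric, or an element of $\mathcal M_{\Lambda'}$, where $\Lambda'=\{p_i:\varepsilon_i>0\}$.*

**Corollary 1.2.**

1. *The space $\overline{\mathcal M}$, and the closure of each $\mathcal M_\Lambda$, is homeomorphic to a finite simplicial complex, hence to a compact semialgebraic set. It also has a finite $C^r$ Whitney stratification for every finite $r$. Both can be chosen compatible with the decomposition according to which punctures survive.*
2. *The spaces $\mathcal M_\Lambda$ with $\delta$-separated $\Lambda$, and their subsets with prescribed necksizes, fall into finitely many homeomorphism types. Their numbers of components and their Betti numbers are bounded in terms of $n,m,N,\delta$.*
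3. *For small $\varepsilon>0$, the set $\mathcal M\cap\{\min\varepsilon_i\le\varepsilon\}$ is homeomorphic to $(0,\varepsilon]\times(\mathcal M\cap\{\min\varepsilon_i=\varepsilon\})$. In particular, $\mathcal Q_{\delta,\varepsilon}$ is a deformation retract of $\mathcal M$.*

To our knowledge, even the finiteness of the number of components of $\mathcal M_\Lambda$ is new for the Yamabe equation.

**Remark 1.3.** Corollary 1.2 answers the question of [20] up to homeomorphism, and confirms the stratification proposed in [2] for vanishing necksizes. We do not treat colliding punctures. We also do not claim that the moduli space is smooth, or that our embedding is semianalytic.

The difficulty resembles that of Dulac's problem on limit cycles [12, 14]. A neck of length $T$ acts on Cauchy data like a passage near a resonant saddle. The transition map has an expansion in $e^{-T}$ and $Te^{-T}$ which need not converge, and several necks of unrelated lengths can degenerate at once. For planar non-resonant saddles, o-minimality is due to Kaiser, Rolin and Speissegger [15]. Their theorem does not allow logarithms.

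The proof has three parts. First, we obtain asymptotics on the ends that lose only a power of the necksize. Second, we show that the transition maps lie in a class of Gevrey type, and that this class is o-minimal. Third, we reduce (1.1) to finitely many equations in this class, although each end may contain infinitely many degenerating necks.

Several tools are borrowed. The boundary value formulation on a neck follows Shilnikov [23], and the use of weights on periodic ends follows Taubes [24] and [20]. The o-minimality proof uses Lion's criterion [18], Weierstrass elimination as in Denef and van den Dries [8], and Watson's lemma as in [11]. Delaunay solutions were classified in [13] for $m=2$, in [3] for $m=3$, and by König [16] for all $m$. We prove the facts about them that we need, in a uniform form.

Sections 2 and 3 treat the equation on the cylinder and its radial solutions. Section 4 contains the uniform estimates, Section 5 the analysis of long necks, and Section 6 the proof of the main results. O-minimality is proved in Appendix A.

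We work in a sufficiently saturated nonstandard extension. A hyperreal object may be read as a sequence along an ultrafilter, and its standard part $\operatorname{st}$ as its limit. Constants $c,C>0$ are standard.

## 2. Cylindrical coordinates

Near a puncture we use Emden–Fowler coordinates $(t,\theta)$, in which $g=v^{2/\gamma}(dt^2+d\theta^2)$. We translate $t$ by a fixed amount so that $\{t\ge-1\}$ lies within distance $\delta/4$ of the puncture. Let $A_k$, for $0\le k<m$, be multiplication by $l+\gamma+2k$ on spherical harmonics of degree $l$. After dividing $v$ by an *amplitude* $\rho>0$, equation (1.1) reads
$$\prod_k(A_k^2-\partial_t^2)\,v=\kappa v^p,\qquad \kappa=c_*\rho^{p-1}. \tag{2.1}$$

Put $C_k=\big(2A_k\prod_{j\ne k}(A_j^2-A_k^2)\big)^{-1}$. This operator gains at least one derivative. By partial fractions, (2.1) is equivalent to
$$\alpha_k'=-A_k\alpha_k+\kappa C_kv^p,\qquad \beta_k'=A_k\beta_k-\kappa C_kv^p,\qquad v=\sum_k(\alpha_k+\beta_k). \tag{2.2}$$
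The *state* $(\alpha,\beta)$ is a linear function of the Cauchy data of $v$. We measure states in $H^{n+1}(\mathbb S^{n-1})$. Reversing $t$ exchanges $\alpha$ and $\beta$.

On a segment $[0,\tau]$, we call $(\alpha(0),\beta(\tau))$ the *inputs* and $(\alpha(\tau),\beta(0))$ the *outputs*.

**Lemma 2.1.** *Fix a smooth positive solution of (2.1), with $\kappa\ge0$, on a compact cylinder. On each sufficiently short segment, nearby solutions are determined by their inputs. They depend holomorphically on the inputs, $\kappa$ and $\tau$. The derivative of the outputs is compact.*

*Proof.* Variation of constants in (2.2) is a contraction in $C([0,\tau];H^n)$ for small $\tau$. Rescaling $t$ gives the dependence on $\tau$. The operators $e^{-\tau A_k}$ are smoothing, and the integral terms gain more than one derivative. ∎

## 3. Spherical and Delaunay metrics

Radial solutions satisfy
$$\Theta(\partial_t)w=c_*w^p,\qquad \Theta(z)=\prod_k\big((\gamma+2k)^2-z^2\big). \tag{3.1}$$
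In terms of the jet $\mathbf w=(w,\dots,w^{(2m-1)})$, this is a Hamiltonian system for a constant symplectic form. Its Hamiltonian $H$ is a quadratic form plus $c_*w^{p+1}/(p+1)$. On the jet of $ae^{-\gamma t}+be^{\gamma t}$, the quadratic form is a nonzero multiple of $ab$.

The equilibria are zero and the cylinder. The spherical solution $(\cosh t)^{-\gamma}$ forms, together with zero, a homoclinic *loop*. Fix a large $C_0$. Let $\mathcal D$ be the compact invariant set of jets of entire solutions with $0\le w\le C_0$ and $|w'|\le\gamma w$.

**Lemma 3.1.** *Fix $V_0$. For each measurable $V:\mathbb R\to[0,V_0]$, the equation $\Theta(\partial_t)\psi=V\psi$ has an invariant field of symplectic two-planes $E_V(t)$, continuous in $V$ for the weak-$*$ topology. It contains the jets of all bounded entire solutions. If $\psi$ is bounded on $[0,\infty)$ and solves the equation up to an error $O(e^{-t})$, then its jet is within $O(e^{-ct})$ of $E_V(t)$. The constants are uniform.*

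*Proof.* There is nothing to prove for $m=1$. Otherwise we use the cyclic feedback structure of [19]. For small $\eta>0$, the polynomial $\Theta+\eta$ has real roots $\mu_1,\dots,\mu_{2m}$. The equation becomes
$$y_i'=\mu_iy_i+y_{i+1}\quad(i<2m),\qquad y_{2m}'=\mu_{2m}y_{2m}+(-1)^m(V+\eta)y_1.$$
The induced system on the $(m-1)$st exterior power is irreducible, with nonnegative off-diagonal entries. So its time-one matrices have all entries in $[C^{-1},C]$.

By Birkhoff's contraction theorem, the singular values of the propagator over any time $t$ satisfy $s_{m-1}\ge ce^{ct}s_m$. Since the propagator is symplectic, $s_js_{2m+1-j}\asymp1$. Thus there is also a gap between $s_{m+1}$ and $s_{m+2}$, and $s_{m-1}\ge ce^{ct}$.

By [5, Theorem A], uniform exponential gaps between singular values give a continuous dominated splitting. Here it has the form $E^u\oplus E_V\oplus E^s$, with $E^u$ uniformly expanded and $E^s$ uniformly contracted. Domination and invariance of the symplectic form make $E_V$ symplectically orthogonal to $E^u\oplus E^s$. The remaining assertions follow by variation of constants in $E^u$ and $E^s$. ∎

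**Lemma 3.2.** *Let $\zeta_0\in\mathcal D$ not be an equilibrium, and let $\Pi$ be a hyperplane through $\zeta_0$ transverse to the flow. Suppose that $0\le y\le C_0$ solves (3.1) on $[0,\infty)$ up to $O(e^{-t})$. If $\tau$ is large, and $\mathbf y(\tau)\in\Pi$ and $\zeta\in\mathcal D\cap\Pi$ are close to $\zeta_0$, then*
$$|\mathbf y(\tau)-\zeta|\le C|H(\mathbf y(\tau))-H(\zeta)|+Ce^{-c\tau}.$$
*In particular, $H$ is injective on $\mathcal D\cap\Pi$ near $\zeta_0$.*

*Proof.* Let $w_0$ be the solution through $\zeta_0$. For $V=pc_*w_0^{p-1}$, the flow direction lies in the symplectic plane $E_V$. Hence $E_V\cap T\Pi\cap\ker dH=0$. The difference between $y$ and the solution that passes through $\zeta$ at time $\tau$ solves a linear equation, up to $O(e^{-t})$. Its potential is close to a translate of $V$. Apply Lemma 3.1. ∎

**Proposition 3.3.** *Each level set of $H$ in $\mathcal D$ has finitely many components. Each component is a positive periodic orbit, the cylinder, or the loop.*

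*Proof.* At the cylinder, $E_V$ corresponds to the simple pair of imaginary roots of $\Theta(z)=p\Theta(0)$. The Hessian of $H$ is definite on this plane. By Lemma 3.1, the cylinder is isolated in its level set.

An orbit that accumulates at a non-equilibrium point is periodic, by Lemma 3.2. Any other nonconstant orbit tends to zero in both directions, hence at the rate $e^{-\gamma|t|}$. It then defines a smooth solution on the sphere, and is spherical by [25].

Lemma 3.2 shows that periodic orbits are isolated in their level sets. The same holds for the loop. Indeed, orbits that approach the hyperbolic point zero must leave a fixed neighborhood of it, and so they also approach a nonzero point of the loop. Compactness finishes the proof. ∎

## 4. Uniform estimates

A bar denotes the average over $\mathbb S^{n-1}$. In this section all amplitudes equal $1$.

**Lemma 4.1.** *Uniformly on $\overline{\mathcal M}$, we have $U\le Cd(\cdot,\Lambda)^{-\gamma}$ and $|\nabla U|\le CU/d(\cdot,\Lambda)$. On each end,*
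$$|\partial_tv|\le(\gamma+Ce^{-t})v,\qquad |\nabla^k(v-\bar v)|\le C_ke^{-t}\bar v. \tag{4.1}$$
*In particular, $\overline{\mathcal M}$ is compact.*

*Proof.* It suffices to consider $\mathcal M$. Test (1.1) with high powers of cutoffs that vanish near $\Lambda$. Since $n-2mp/(p-1)>0$, we find that $U\in L^p$ and that (1.1) holds across $\Lambda$. Thus $U=c_*G(U^p)$, where $G=P^{-1}$ has kernel $c|x-y|^{-2\gamma}$.

We next use Schoen's convexity argument [22]. Project a round ball whose closure misses $\Lambda$ onto $\{x_1<0\}$. Let $u$ be the flat conformal factor and $u_\lambda$ its reflection in $\{x_1=\lambda\}$. The integral moving plane argument of [7] only estimates $(u-u_\lambda)_+$ on $\{x_1<\lambda\}$, where $u$ is smooth and lies in $L^{p+1}$. It can stop only at a plane of symmetry. By completeness $u$ is unbounded, so no plane with $\lambda\le0$ is one.

Hence $u$ lies below its reflection inside the ball. In any flat chart, it follows that the inward normal derivative of $\log u$ on the boundary of such a ball, of radius $R$, is at most $\gamma/R$.

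Balls of radius comparable to $d=d(x,\Lambda)$ give the gradient bound. The integral equation then gives $U(x)\ge cd^{2m}U(x)^p$, which is the upper bound. Near a puncture at the origin, we may use balls of a fixed radius in the tangential and outward directions, and of radius up to $|x|/2$ in the inward direction. This gives the first estimate in (4.1), and $|\nabla_\theta v|\le Ce^{-t}v$. Elliptic estimates for $v-\bar v$ give the rest. ∎

We take $C_0$ in Section 3 larger than the resulting bound on $v$. The function $\bar v$ solves (3.1) up to $O(e^{-t})$. Multiplying (2.1) by $\partial_tv$ and averaging gives the conserved Pohozaev invariant $\mathcal P$, and (4.1) yields
$$H(\bar{\mathbf v}(t))=\mathcal P+O(e^{-t}\bar v(t)^2). \tag{4.2}$$

**Proposition 4.2.** *Fix an end of a hyperreal element of $\mathcal M$. There is a positive periodic solution $w$ of (3.1), with period $T_w$, such that*
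$$|\nabla^k(v-w)|\le C_ke^{CT_w-ct}\quad\text{for }t\ge CT_w. \tag{4.3}$$
*One of the following holds.*

* ***Thick end.*** *The numbers $T_w$ and $\min w$ are finite and not infinitesimal.*
* ***Thin end.*** *The period $T_w$ is infinite. The function $w$ has one maximum and one minimum per period, and is even about them. At each infinite time $t$, the profile $\operatorname{st}\big(v(t+\tau,\theta)/\bar v(t)\big)$ is a multiple of a translate of $(\cosh\tau)^{-\gamma}$, or equals $ae^{-\gamma\tau}+be^{\gamma\tau}$ with $a,b\ge0$. Consecutive critical points of $\bar v$ at infinite times are at distance $(\frac12+o(1))T_w$.*

*Proof.* For infinite $t$, the point $\operatorname{st}\bar{\mathbf v}(t)$ lies in $\mathcal D\cap\{H=\operatorname{st}\mathcal P\}$. By Proposition 3.3 and continuity, all these points lie on one component $\mathcal C$.

Suppose that $\mathcal C$ is the cylinder. All eigenvalues there are hyperbolic, except one elliptic pair. The asymptotic phase construction for center manifolds, applied with forcing $O(e^{-t})$, gives an orbit $w$ on the center manifold that satisfies (4.3). By Lyapunov's center theorem it is periodic, with period close to the linearized one. If $w$ is constant, we assign it that period.

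Suppose that $\mathcal C$ is the loop, and let $t$ be infinite. If $\bar v(t)$ is not infinitesimal, the profile is spherical. Otherwise it is a solution of $\Theta(\partial_\tau)y=0$ with $|y'|\le\gamma y$, so it equals $ae^{-\gamma\tau}+be^{\gamma\tau}$ with $a,b\ge0$. By (4.2), $\operatorname{st}(\mathcal P/\bar v(t)^2)$ is then a nonzero multiple of $ab$.

It follows that critical points at infinite times are nondegenerate. The maximum values are close to $1$, and the minimum values are comparable to $|\mathcal P|^{1/2}$. Infinitely far from the critical points, $\bar v'/\bar v$ is infinitely close to $\pm\gamma$. Consecutive critical points are therefore at distance $(1+o(1))\frac1{2\gamma}\log(1/|\mathcal P|)$.

If there were no minima beyond some time, then $\bar v$ would tend to zero. This would give $v=O(e^{-\gamma t})$ and a removable singularity. Hence $\mathcal P\ne0$.

Now let $\mathcal C$ be either the loop or a nonconstant periodic orbit. By Proposition 3.3, the limit set of $\bar{\mathbf v}$ is a periodic orbit $w$ with energy $\mathcal P$. Choose a section $\Pi$ as in Lemma 3.2. For the loop, take $\{w'=0\}$ at the maximum of the spherical solution. The orbit $w$ meets this section at a unique point $\zeta$. In the loop case, uniqueness and time reversal show that $w$ is even. The description of the critical points applies to $w$ as well.

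At a crossing time $\tau$, Lemma 3.2 gives $|\bar{\mathbf v}(\tau)-\zeta|\le Ce^{-c\tau}$. Gronwall's inequality bounds the error over the preceding period by $Ce^{CT_w-c\tau}$. If $\tau\ge CT_w$ with $C$ large, there is therefore another crossing at time $\tau-T_w+O(e^{CT_w-c\tau})$. Iterate backwards from arbitrarily late crossings and sum the errors. This proves (4.3) for a translate of $w$. ∎

**Lemma 4.3.** *The necksizes are continuous on $\overline{\mathcal M}$. A puncture has necksize zero exactly when it is removable. Otherwise its end is complete.*

*Proof.* The component $\mathcal C$ above is defined for every hyperreal $U$ in $\overline{\mathcal M}$, and $\operatorname{st}\varepsilon_i(U)=\min_{\mathcal C}w$. The averaged jets of $U$ and $\operatorname{st}U$ are infinitely close up to some infinite time. So they give the same component, which proves continuity.

For standard $U$ with $\varepsilon_i=0$, the component is the loop and $\mathcal P=0$. There are then no minima at infinite times, and the singularity is removable as above. The other assertions are immediate. ∎

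## 5. Long necks

Let $\Sigma_R=\{T\in\mathbb C:|\operatorname{Im}T|<\operatorname{Re}T-R\}$. A *corner neighborhood* is a set $\Sigma_R^r\times B$, where $B$ is a ball about zero in a complex Banach space. We call $T_1,\dots,T_r$ the *large variables*.

**Definition 5.1.** A holomorphic Banach-valued function $f(T,y)$ on a corner neighborhood is *admissible* if the following hold.

1. In each $T_i$ it has an asymptotic expansion $\sum_{k\ge0}f_ke^{-kT_i}$. Here $f_k$ is a polynomial in $T_i$ of degree at most $Ck$. Its coefficients are holomorphic in the other variables and again have such expansions.
2. The operators $\mathsf R_i^K$, which subtract the terms with $k<K$, commute on $f$, and
$$\|\mathsf R_1^{K_1}\cdots\mathsf R_r^{K_r}f\|\le Ce^{-c\sum K_i\operatorname{Re}T_i}\qquad\text{for }0\le K_i\le e^{c\operatorname{Re}T_i}. \tag{5.1}$$

Coefficients of admissible functions are admissible in the remaining variables, by polynomial interpolation. By Cauchy's estimates, derivatives are admissible on smaller corner neighborhoods. We freely translate $y$ to other centers.

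**Lemma 5.2.** *Admissible germs are closed under products, composition in $y$, and the implicit function theorem in $y$.*

*Proof.* Given $K$, split $f$ into pieces $f_{(k)}$, for $0\le k_i\le K_i$. In the variable $T_i$ we take the $k_i$th term if $k_i<K_i$, and the remainder if $k_i=K_i$. For $c'<c$, the norm
$$\sup_{T,y,K}\sum_k\|f_{(k)}\|\,e^{c'\sum k_i\operatorname{Re}T_i}$$
is finite. It is complete and submultiplicative. The norm of $f-f|_{T=\infty}$ tends to zero as $R\to\infty$. Substitution in power series and the contraction principle therefore apply in this norm. ∎

The long range of $K$ in (5.1) gives quasianalyticity, through the following form of Watson's lemma.

> **(W)** A bounded holomorphic function on $\{\operatorname{Re}S>S_0,\ |\operatorname{Im}S|<W\}$ that is $O(\exp(-e^{c\operatorname{Re}S}))$, with $2cW>\pi$, vanishes identically.

In particular, an admissible function of one large variable with zero expansion is zero.

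Where $v$ decreases, write $v=\rho e^{-\gamma t}u$. The system (2.2) becomes
$$\alpha_k'=-a_k\alpha_k+C_kg,\qquad\beta_k'=b_k\beta_k-C_kg,\qquad g=\kappa e^{-2mt}u^p, \tag{5.2}$$
with $u=\sum(\alpha_k+\beta_k)$. The exponents $a_k=l+2k$ and $b_k=l+2k+n-2m$ are integers.

**Proposition 5.3.** *Let $\kappa$ be small, and let the inputs be close to those of $u\equiv1$. Then (5.2) has a unique solution near $1$ on $[0,T]$. Its outputs are admissible functions of $T$, $\kappa$ and the inputs. At $T=\infty$ their derivative is compact, and $\beta(0)$ does not depend on the input $\beta(T)$.*

*Proof.* Variation of constants along the straight segment from $0$ to $T\in\Sigma_R$ is a uniform contraction in $C^0H^n$. This gives existence, uniqueness and holomorphy.

Fix $K\le e^{\operatorname{Re}T/4}$ and put $L=\max(2K,|T|)$. Consider the formal sums
$$\sum_{i,j,s\ge0}\chi^s\,c_{ijs}(t,T)\,e^{-it-j(T-t)},$$
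where the symbol $\chi$ counts resonances. We impose three conditions:

* $s\le\min(i,j)$;
* $c_{ijs}$ is a polynomial in $(t,T)$ of degree at most $s$;
* its coefficients are sums of spherical harmonics of degree at most $i+j-2s$.

Give the coefficient of $\chi^st^aT^b$ the weight $L^{a+b-s}$, and sum the weighted $H^n$ norms. This defines a Banach algebra. The terms with $\min(i,j)\ge K$ form an ideal. Setting $\chi=1$ evaluates an element of this ideal on $[0,T]$ with a gain $(Le^{-\operatorname{Re}T})^K$. The solution of the homogeneous linear system belongs to the algebra.

We check that the two integral operators of (5.2) act boundedly modulo the ideal. Take a term of $u^p$ with indices $(i,j,s)$ and harmonic degree $l$, and put $i'=i+2m$. We must invert $\partial_t+q$ on polynomials, where $q=a_k-i'+j$ for $\alpha_k$ and $q=j-i'-b_k$ for $\beta_k$.

If $q\ne0$, the inverse has norm at most $2/|q|$, because $L\ge2K$. It produces a term with indices $(i',j,s)$ and a boundary term. The latter has indices $(a_k+j,j,s)$ or $(i',i'+b_k,s)$, respectively. All three conditions are preserved.

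If $q=0$, we take a primitive and raise $s$ by one, which does not increase the weight. The only condition that needs checking is $s+1\le j$. For $\beta_k$ it holds because $j>i'$. For $\alpha_k$ it follows from
$$i-j+2\le l\le i+j-2s.$$

The sum over $l$ is controlled by the Cauchy–Schwarz inequality, since $\sum_q(1+|q|)^{-2}<\infty$. The factor $C_k$ then places the states in $H^{n+1}$. None of these operations decreases $\min(i,j)$.

Thus the contraction has a formal fixed point, independent of $K$. Its truncation has norm bounded independently of $K$ and $T$, and solves the true integral equation up to $C(Le^{-\operatorname{Re}T})^K$. It differs from the true solution by at most a multiple of this quantity. Evaluating at $t=0$ and $t=T$ gives (5.1), because $L\le Ce^{\operatorname{Re}T/4}$.

At $T=\infty$, the output $\beta(0)$ is that of the bounded solution on $[0,\infty)$, and the output $\alpha(T)$ is constant on the sphere. The last assertions follow as in Lemma 2.1. ∎

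By reflection, the proposition also applies where $v$ increases. We call the segments in Proposition 5.3 *long*, and those in Lemma 2.1 *short*.

**Theorem 5.4.** *There is an o-minimal expansion of the real field with the following property. Every real admissible function of finitely many variables is definable on the real points of any strictly smaller corner neighborhood.*

The proof is in Appendix A. Since $e^{-T}$ is admissible, this structure defines the exponential function.

## 6. Finiteness result

*Proof of Theorem 1.1.* Compactness and the description of the boundary follow from Lemmas 4.1 and 4.3 and the classification of smooth solutions [25].

Fix a hyperreal element $(\Lambda,U)$ of $\mathcal M$. In Steps 1–4 we place it in a standard family of elements of $\mathcal M$, parametrized admissibly by a definable set.

**Step 1.** *Each end is a finite union of segments followed by a periodic chain of segments.*

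On a thick end, choose a large finite $t_*$. Divide $[0,t_*]$ into short segments, and divide each later period into a fixed number of equal short segments. Use the amplitude $1$.

On a thin end, choose a large finite $L$. Let $t_*$ precede a maximum of $w$ by $L$, with $t_*/T_w$ large but finite. By Proposition 4.2, $\bar v$ has only finitely many critical points at infinite times before $t_*$. Divide the intervals of radius $L$ about these points into short segments. Do the same with a sufficiently long finite initial interval. At each node use the value of $\bar v$ as amplitude.

The remaining stretches are long segments. To see this, fix a small $\eta>0$. By Proposition 4.2 and underspill, we can choose $L$ and the initial interval so that, on each stretch, $\bar v\le\eta$ and the profile of $v$ is $\eta$-close to $e^{-\gamma\tau}$ or $e^{\gamma\tau}$. In the decreasing case the state of $u$ is therefore $\alpha_0=\bar u(1+O(\eta))$, with all other components $O(\eta\bar u)$. Also $|\bar u'|\le C\eta\bar u$. By (5.2), $\bar\alpha_0'=O(\kappa e^{-2mt}\bar u^p)$, whose integral is small. Hence $u$ stays near $1$. The increasing case is the same.

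After $t_*$, each period consists of four parts, in this order:

1. an interval of radius $L$ about a maximum of $w$, with amplitude $1$;
2. a decreasing long segment of length $T=T_w/2-2L$;
3. an interval of radius $L$ about a minimum of $w$, with amplitude $e^{-\gamma T}$;
4. an increasing long segment of length $T$.

We divide the two intervals symmetrically into short segments.

On either kind of end, let $X_j$, $j\ge0$, be the list of normalized states at the nodes of the $j$th period after $t_*$. Let $X^*$ be the corresponding list for $w$. By Lemma 4.1, all normalized states have smooth standard parts.

**Step 2.** *The equations on the finite part are admissible, and their derivative is the identity plus a compact operator.*

We use as parameters $\Lambda$, the lengths of the segments, their coefficients $\kappa$, and the finite ratios that convert one normalization to the next. Infinite lengths are large variables. The other parameters vary near their standard parts.

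At each node, $\beta$ is an output of the segment on the right. Except at $t=0$, $\alpha$ is an output of the segment on the left. These are the equations on the ends.

Let $t_1\in(0,1)$ be the first positive node, chosen standard, and let $\Omega$ be the sphere with the sets $\{t>t_1\}$ removed. Include $\rho=\min U$ among the parameters. The function $u_\Omega=U/\rho\in C^0(\Omega)$ satisfies
$$u_\Omega=c_*\rho^{p-1}G(1_\Omega u_\Omega^p)+\sum_i\mathcal E_i. \tag{6.1}$$
Here $\mathcal E_i$ is the potential of the $i$th removed end. In the coordinates of that end it equals $\sum_ke^{(t-t_1)A_k}\beta_k(t_1)$, after conversion of amplitudes.

It remains to express $\alpha(0)$. Near $t=0$, apply the map
$$u\mapsto G\big(\varphi\,c_*\rho^{p-1}u^p+[P,\varphi]u\big)$$
finitely many times, with nested cutoffs $\varphi$, restricting each time to where $\varphi=1$. This map reproduces solutions and gains derivatives. It therefore expresses $\alpha(0)$ as a holomorphic function of $u_\Omega$ with compact derivative.

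To let $\Lambda$ vary, pull back by diffeomorphisms that are analytic in $\Lambda$ and equal to rotations near the punctures. For small complex variations of $\Lambda$, the pulled-back distance is uniformly comparable to the original one. Thus (6.1) is holomorphic in $\Lambda$. The claim now follows from Lemma 2.1 and Proposition 5.3. We include the equations for $X_0$ in this finite part.

**Step 3.** *The equations on each periodic chain imply an admissible system with Fredholm derivative.*

These equations have the form
$$X_j=\mathcal K(X_{j-1},X_j,X_{j+1}),\qquad j\ge1.$$
Let $\mathcal K_-,\mathcal K_0,\mathcal K_+$ be the partial derivatives at $(X^*,X^*,X^*)$, and put
$$M(\zeta)=I-\zeta^{-1}\mathcal K_--\mathcal K_0-\zeta\mathcal K_+.$$
These operators preserve the harmonic degree. At the standard parts of the parameters, the three derivatives are compact. So they have norm less than $1/8$ on all degrees above some $l_0$. We call these degrees *high*, and the others *low*.

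The low space is finite dimensional. A low null vector of $M(\zeta)$ gives a Floquet solution, with multiplier $\zeta$, of the linearized equation about $w$. In low degrees this equation is a finite system of ordinary differential equations, with finitely many multipliers. Hence the determinant of $M$ on the low space is a nonzero Laurent polynomial $\sum_rd_r\zeta^r$.

We write $X_j=X^*+\omega^j\xi_j$, with $\xi\in\ell^\infty$, and use the equations
$$\xi_j=\omega^{-j}\big[\mathcal K(X_{j-1},X_j,X_{j+1})-\mathcal K(X^*,X^*,X^*)\big]. \tag{6.2}$$

*Thick ends.* Treat the period and the finite dimensional radial list $X^*$ as parameters. Choose a standard $\omega<1$ close to $1$, so that $\xi_j$ decays exponentially by (4.3). We can also arrange that $M(\omega\zeta)$ is invertible for $|\zeta|=1$. The derivative of (6.2) is then a Toeplitz operator with invertible symbol, plus a compact operator. Thus it is Fredholm.

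*Thin ends.* We first show that $X^*$ is an admissible function of $T$. Consider $X=\mathcal K(X,X,X)$ on radial, reflection symmetric lists. At $T=\infty$, a null vector of the linearization extends from the spherical interval to an even solution of the linearized equation that is $O(e^{-\gamma|t|})$. This gives an element of $\ker(P-pc_*)$ on the sphere. That kernel consists of the first harmonics, and its radial element is odd. So the null vector vanishes on the spherical interval. On the other interval $\kappa=0$ and the inputs vanish, so it vanishes there too. Lemma 5.2 now gives $X^*(T)$.

Put $\omega=e^{-T/q}$, with $q$ a large integer, and use $T/q$ as the large variable. By (4.3) and the choice of $t_*$, we have $\|X_j-X^*\|\le e^{-c(j+1)T}$. Hence $\xi$ is infinitesimal in $\ell^\infty$.

At $T=\infty$, the map $\mathcal K$ does not depend on its first argument, by Proposition 5.3. Its derivative in that argument, divided by $\omega$, is therefore admissible and vanishes at infinity. Writing the difference in (6.2) as an integral of derivatives shows that (6.2) is admissible. At $T=\infty$ it reduces to $\xi_j=\mathcal K_0\xi_j$. We keep the high components of these equations, whose derivative is invertible.

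Let $\mathsf S$ be the shift. By Taylor's formula, the low components read
$$\big(M(\omega\mathsf S)\xi^{\rm low}\big)_j=\omega^{j-2}\mathcal N_j,$$
where $(\mathcal N_j)$ is admissible with values in $\ell^\infty$. By (W), each nonzero $d_r$ has a leading term of the form $(\text{polynomial in }T)\,e^{-o_rT}$. For large $q$, the numbers $o_r+r/q$ are distinct. Let $r_0$ give the smallest one.

Apply the adjugate of $M(\omega\mathsf S)$, which involves only finitely many shifts, and divide by $d_{r_0}\omega^{r_0}$. For a sufficiently large standard $J$ we obtain
$$\xi^{\rm low}_{j+r_0}+\sum_{r\ne r_0}y_r\,\xi^{\rm low}_{j+r}=y\,\mathcal N_j',\qquad j\ge J. \tag{6.3}$$
Here $(\mathcal N_j')$ is admissible. The coefficient $y_r=d_r\omega^{r-r_0}/d_{r_0}$ is infinitesimal. So is $y$, which is a high power of $\omega$ divided by $d_{r_0}$. We treat $y$ and the $y_r$ as new independent parameters. Then (6.3), together with the high equations, is admissible and has Fredholm derivative.

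**Step 4.** *Reduction to a definable set.*

At the standard part of our data, the derivative of the combined system is a direct sum of Fredholm operators plus a compact operator. Perform a Lyapunov–Schmidt reduction using Lemma 5.2. All unknowns become admissible functions of finitely many variables, and by uniqueness our hyperreal solution belongs to this family.

Now impose the following conditions on these variables:

* all the original equations hold, including $X^*=\mathcal K(X^*,X^*,X^*)$;
* $u_\Omega$ agrees with the solution on the first segment of each end;
* the parameters come from a consistent choice of positive amplitudes, and $\Lambda$ is $\delta$-separated.

The first two conditions amount to the vanishing of one admissible function. It is the sum of the squared Hilbert norms of the residuals, with weight $2^{-j}$ on the $j$th period. The third condition involves only algebraic operations and exponentials. By Theorem 5.4, these conditions cut out a definable set $Z$ in a small closed corner neighborhood.

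Each point of $Z$ gives a positive solution of (1.1). It converges on each end to a positive periodic solution, so it belongs to $\mathcal M$. Its necksize is the minimum of that periodic solution. This minimum is attained on a short segment, where the solution depends analytically on the data. So the necksizes are definable on $Z$.

**Step 5.** *Conclusion.*

Every hyperreal element of $\mathcal M$ lies in such a standard family. By saturation, finitely many of these families cover $\mathcal M$.

Let $Y_0,Y_1,\dots$ enumerate the monomials in $x/2$, for $x\in\mathbb S^n\subset\mathbb R^{n+1}$. Let $\Omega_\Lambda$ be the sphere with the ends $\{t>0\}$ removed. Define
$$e_\tau(\Lambda,U)=\sum_j\tau^j\int_{\Omega_\Lambda}UY_j,\qquad0\le\tau\le\tfrac12.$$
On each family this function is admissible. It extends continuously to the compact closure of $Z$ in the coordinates $(e^{-T},y)$. Thus the functions $\tau\mapsto e_\tau(\Lambda,U)$, for $(\Lambda,U)\in\overline{\mathcal M}$, form a definable family.

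Two distinct solutions with the same $\Lambda$ give distinct analytic functions of $\tau$, by unique continuation. By o-minimality, their difference has fewer than $k$ zeros in $[0,\frac12]$, for some fixed $k$. For distinct $\tau_1,\dots,\tau_k$, the map
$$(\Lambda,U)\mapsto(\Lambda,e_{\tau_1},\dots,e_{\tau_k})$$
is therefore a continuous injection of the compact space $\overline{\mathcal M}$, with definable image. The necksizes are definable on $\mathcal M$ and continuous on its closure, so they are definable on $\overline{\mathcal M}$. ∎

*Proof of Corollary 1.2.* Part 1 follows from the triangulation theorem [9, Ch. 8] and the stratification theorem [10, §4]. For parts 2 and 3, apply Hardt's triviality theorem [9, Ch. 9] to the definable maps $\Lambda$, $(\Lambda,\varepsilon_1,\dots,\varepsilon_N)$ and $\min_i\varepsilon_i$. ∎

## Appendix A. O-minimality of admissible functions

The notation of this appendix is independent of Sections 1–4. Germs are real admissible germs in finitely many variables $z=(T_1,\dots,T_r,y)$. A hyperreal point is *near the corner* if the $T_i$ are positive infinite and $y$ is infinitesimal. For a positive infinitesimal $\mu$, put
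$$\mathfrak f(\mu)=\{a:|a|<\mu^N\text{ for all standard }N\}.$$

Call a real closed Hardy field $\mathcal H\supset\mathbb R$ *good* if each of its elements is $O(e^{Cs})$ and extends holomorphically to a half-strip $\{\operatorname{Re}s>s_0,\ |\operatorname{Im}s|<1\}$. Nonconstant elements eventually omit the values $0$ and $1$ there. By Montel's theorem, their limits as $s\to\infty$ hold uniformly for $|\operatorname{Im}s|\le1/2$.

A real arc $z(s)$ tending to the corner is *good* if all germs restrict along it to elements of one good field, and some $e^{-T_i(s)}$ is $O(e^{-cs})$. When $r=0$ we require instead that $y(s)=O(e^{-cs})$.

**Proposition A.1.** *Let $z^*$ be near the corner. Let $\mathfrak q$ be $\{0\}$ or $\mathfrak f(\mu_0)$, where $\mu_0\le e^{-T_i^*}$ for all $i$. Put $I=\{f:f(z^*)\in\mathfrak q\}$, and let $\mathcal G$ be a finite set of germs. Then there are:*

* *a standard good arc on which every element of $I$ vanishes;*
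* *a point $\bar z\equiv z^*\pmod{\mathfrak q}$;*
* *an internal path near the corner from $\bar z$ to the arc, along which each $g\in\mathcal G$ has the sign of $g(z^*)$ modulo $\mathfrak q$.*

Here the sign modulo $\mathfrak q$ is zero for elements of $\mathfrak q$.

*Proof.* We use induction on $r$. For $r=0$, the ideal $I$ is finitely generated, and Łojasiewicz's inequality gives $\bar z$ in its zero set. Triangulation and curve selection for semianalytic sets give the path and an analytic arc. The good field consists of the convergent Puiseux series in $e^{-s}$. Now let $r\ge1$.

**Step 1.** *Removing one large variable.*

Assume that $S=T_1$ is largest at $z^*$, and put $\lambda_i=\operatorname{st}(T_i^*/T_1^*)$. For $i\ge2$, write
$$T_i=\lambda_iS\pm T_i'\qquad\text{or}\qquad T_i=\lambda_iS+b_i+y_i',$$
with $T_i'$ positive infinite, or with $b_i$ standard and $y_i'$ infinitesimal. Put $t=1/S$ and
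$$\eta=t\Big(1+\sum T_i'\Big). \tag{A.1}$$
The point $w^*$ with coordinates $w=(T',y,y',t,\eta)$ is near a corner with fewer large variables, and $z=z(w)$. Let
$$\epsilon=e^{-1/t},\qquad\mu=t\prod e^{-T_i'}.$$
Let $\mathcal A$ be the ring of germs in $w$. Let $I'$ be the prime ideal of those whose value at $w^*$ lies in $\mathfrak f(\mu(w^*))$. After multiplication by $\mu$, the relation (A.1) belongs to $I'$.

Choose $f_1,\dots,f_k\in I'$ with a $k\times k$ Jacobian minor $J\notin I'$, where $k$ is maximal. Let $M$ be the manifold $\{f_1=\dots=f_k=0,\ J\ne0\}$. By maximality, the tangent vector fields of $M$ given by Cramer's rule preserve $I'$.

By induction, there is a point $\bar w\equiv w^*$ modulo $\mathfrak f(\mu(w^*))$ that is joined within $M$ to an arc on which $I'$ vanishes. Each $f\in I'$ vanishes there with all its tangential derivatives. It therefore vanishes on the component of $M$, within its domain, that contains the arc. In particular $f(\bar w)=0$. Every other germ is bounded below in absolute value at $\bar w$ by a power of $\mu$.

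Let $h\notin I'$ be a multiple of $\mu J$. Apply the induction hypothesis again, at $\bar w$ and with the ideal $\{0\}$. Preserve the signs of the $f_i$, of $t$, and of $h^2-\mu^{N_0}$ for a suitably large $N_0$. This gives a *base path* from $\bar w$ to a *base arc*, with a good field $\mathcal H$. By (A.1), $\epsilon\in\mathfrak f(|h|)$ along the whole base path.

On the base arc we have $S/s\to\infty$, and hence $dS/ds\to\infty$ uniformly for $|\operatorname{Im}s|\le1/2$. Solving $ds/dS=1/S'(s)$, we may use $S$ as parameter. The elements of $\mathcal H$ then extend to half-strips of *every* width in $S$. Their logarithmic derivatives in $S$ tend to zero, so the nonzero ones have size $e^{o(\operatorname{Re}S)}$ there.

**Step 2.** *A quasianalytic ring.*

For a corner neighborhood $D$ and an integer $N$, consider the complex points
$$\{w\in M\cap D:\ |\arg t|<1/4,\ |\epsilon|<|h|^N\}.$$
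The component $G$ that contains $\bar w$ will be called a *region*. It contains the base path and a tail of every half-strip of the base arc. Elements of $I'$ defined on $D$ vanish on $G$.

Let $R_d(h)$ consist of the holomorphic functions $F$ on some set $G\times\{\nu\in\mathbb C^d:|\nu|<|h|^N\}$ that are real on real points and have an expansion $\sum_\lambda a_\lambda(w,\nu)\epsilon^\lambda$ of the following kind.

* The exponents form a locally finite subset of $[0,\infty)$.
* Each $a_\lambda$ is holomorphic on the same set and is bounded by a power of $1/|h|$.
* Each Taylor coefficient of $a_\lambda$ in $\nu$ agrees, on a smaller region, with an element of $\mathcal A[1/h]$.
* For some $c\in(0,1)$ and all real $0\le K\le|\epsilon|^{-c}$,
$$\|F\|_K:=\sum_{\lambda<K}|a_\lambda||\epsilon|^{(1-c)\lambda}+\Big|F-\sum_{\lambda<K}a_\lambda\epsilon^\lambda\Big|\,|\epsilon|^{-cK}\le|\epsilon|^{-C}. \tag{A.2}$$

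We identify functions that agree after shrinking the domain. The pointwise seminorms $\|\cdot\|_K$ are submultiplicative. After decreasing $c$ and shrinking the region, we have $\|F-a_0\|_K\le|\epsilon|^c$. To see this, use the individual bounds for finitely many $a_\lambda$, and use (A.2) for the rest.

For each germ $f(z)$, the function $f(z(w)+\nu)$ belongs to $R_d(h)$, where $d$ is the number of coordinates of $z$. Indeed, expand $f$ in the $T_i$ with $\lambda_i>0$, substitute, and apply (5.1).

Suppose that all Taylor coefficients of all the $a_\lambda$ vanish modulo $I'$. Then every $a_\lambda$ is zero, and (A.2) gives $|F|\le\exp(-|\epsilon|^{-c'})$. Since $J$ divides $h$, the region contains coordinate balls of $M$ of radius $|h|^{N'}$ about the points of the base arc. Cauchy's estimates give the same kind of bound for every derivative of $F$ there. By (W), applied on a wide half-strip, all these derivatives vanish along the arc. Hence $F=0$.

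Consequently, every nonzero $F$ is a power of $\epsilon$ times an element whose coefficient $a_0$ is a nonzero power series modulo $I'$.

**Step 3.** *Weierstrass division.*

Suppose that $a_0\ne0$. After a real linear change of $\nu=(\nu',\nu_d)$, we have $a_0(0,\nu_d)=b\nu_d^e+\cdots$, with $b\neq0$ modulo $I'$. Multiply $h$ by the numerator of $b$.

Choose a polydisc $|\nu_d|<|h|^{N_1}$, $|\nu'|<|h|^{N_2}$, with $N_1$ large and $N_2$ much larger. On a sufficiently small region, $E=F/b-\nu_d^e$ satisfies
$$\|E\|_K\le\frac{|h|^{eN_1}}{4(e+1)}.$$
The operator $\mathsf Q$ that takes the quotient on division by $\nu_d^e$ has norm at most $(e+1)|h|^{-eN_1}$. Thus, for any $F_1\in R_d(h)$, the series
$$q=b^{-1}\sum_{j\ge0}(-\mathsf QE)^j\,\mathsf QF_1$$
converges in all these seminorms, on a suitable domain. As in formal Weierstrass division, each Taylor coefficient in $(\nu,\epsilon)$ is a finite sum. The bounds on the individual $a_\lambda$ follow by induction on $\lambda$.

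We obtain $F_1=qF+\varrho$, where $\varrho$ is a polynomial in $\nu_d$ of degree less than $e$ over $R_{d-1}(h)$. This holds with the same $h$ for every $F_1$. Taking $F_1=\nu_d^e$ writes $F$ as a unit times a distinguished polynomial.

Call $\nu$ *small* at a point of the base path if its coordinates lie in $\mathfrak f(\mu)$. All elements of $R_d(h)$ are defined at small points. Units have constant sign there, and distinguished polynomials have small roots when $\nu'$ is small.

**Step 4.** *A new good field.*

Let $\mathcal H_1$ consist of the real germs in $S$ that, after multiplication by a power of $\epsilon$, have an expansion over $\mathcal H$ satisfying (A.2) on half-strips of every width. We require $c$ to be independent of the width, and the germ and all its coefficients to be holomorphic on a common tail of each half-strip.

By (W), the expansion determines the germ. Convergent power series can be evaluated at elements of positive order in $\epsilon$, by submultiplicativity. Hence $\mathcal H_1$ is a Henselian valued field. Its residue field $\mathcal H$ is real closed and its value group is $\mathbb R$, so it is real closed. Cauchy's estimates show that it is closed under differentiation. Thus it is a good field.

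If $\nu(S)\in\mathcal H_1^d$ has positive order, then Taylor expansion shows that $F(w(S),\nu(S))\in\mathcal H_1$ for every $F\in R_d(h)$.

**Step 5.** *Elimination of $\nu$.*

Let $\mathcal O$ be the ring of hyperreals bounded by a power of $1/\mu_0$, or all hyperreals if $\mathfrak q=\{0\}$. The field $\mathcal O/\mathfrak q$ is real closed. At small points over $\bar w$, elements of $R_d(h)$ take values in $\mathcal O$ and respect congruence modulo $\mathfrak q$. Units and powers of $\epsilon$ take invertible values.

We prove the following claim by induction on $d$.

> Let $\nu^*$ be small at $\bar w$. Let $\mathcal F\subset R_d(h)$ be any family whose values at $(\bar w,\nu^*)$ lie in $\mathfrak q$, and let $\mathcal G\subset R_d(h)$ be finite. After replacing $h$ by a multiple, the base path lifts to a path of small points. The lift starts at some $\bar\nu\equiv\nu^*\pmod{\mathfrak q}$ and ends on an arc $\nu(S)\in\mathcal H_1^d$ of positive order. The family $\mathcal F$ vanishes on this arc. Along the lift, each element of $\mathcal G$ has the sign of its value at $(\bar w,\nu^*)$ modulo $\mathfrak q$.

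For $d=0$, Step 2 shows that all elements of $\mathcal F$ are zero. It suffices to multiply $h$ by the numerators of the leading coefficients of the nonzero elements of $\mathcal G$.

For $d>0$, use Step 3 to replace the nonzero elements of $\mathcal G$ by distinguished polynomials. Add $\nu_d$ to this finite list.

If $\mathcal F$ contains a nonzero element, prepare it as well, and call the resulting polynomial $P_0$. Divide every element of $\mathcal F$ by $P_0$. The coefficient vectors of the remainders, evaluated at $(\bar w,\nu'^*)$, span a finite dimensional space over $\mathcal O/\mathfrak q$. Choose remainders $\varrho_1,\dots,\varrho_j$ that give a basis, and add them and $P_0$ to the list.

The new family $\mathcal F'\subset R_{d-1}(h)$ consists of all minors of size $j+1$ formed from coefficient vectors of remainders. Put in $\mathcal G'$ a minor of size $j$ of the chosen basis that is nonzero modulo $\mathfrak q$. Where this minor is nonzero and $\mathcal F'$ vanishes, every common root of $P_0,\varrho_1,\dots,\varrho_j$ is a zero of $\mathcal F$. If $\mathcal F$ has no nonzero element, take $\mathcal F'$ empty.

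We now use cylindrical decomposition [4, Ch. 5]. There are finitely many polynomials in the coefficients of our list whose signs determine the degrees, the number of distinct complex roots, and the table of signs at and between the real roots. This holds over every real closed field. The real roots vary continuously while these signs are fixed. Add these polynomials to $\mathcal G'$, and apply the claim for $d-1$.

At the resulting point $\bar\nu'$, the roots reduce bijectively to the roots at $\nu'^*$ modulo $\mathfrak q$. This is because the leading coefficients are invertible in $\mathcal O$ and the numbers of distinct roots agree. There are two cases.

* If $\nu_d^*$ reduces to a root, follow that root along the path. This is always the case when $P_0$ is present.
* Otherwise start at $\bar\nu_d=\nu_d^*$ and stay in the same interval between roots. In a bounded interval, move the relative position linearly to the midpoint. In an unbounded interval, move the distance from its endpoint linearly to $\epsilon$.

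The lift consists of small points and has the required signs. Since $\mathcal H_1$ is real closed, it ends on an arc over $\mathcal H_1$ of positive order. This proves the claim.

Finally, apply the claim to $\nu^*=z^*-z(\bar w)$ and to the functions $f(z(w)+\nu)$, for $f$ in $I$ and in $\mathcal G$. The arc $z(w(S))+\nu(S)$ is good by Step 4, since $e^{-T_1}\sim e^{-S}$ along it. This proves the proposition. ∎

We use the following criterion.

**Theorem C** (Lion [18]). *For each $k$, let $\mathfrak F_k$ be an algebra of real analytic functions on $\mathbb R^k$ that contains the affine functions. Suppose that this family is closed under partial derivatives, affine substitutions, and reciprocals of nowhere vanishing functions. Suppose also that every system of $k$ equations from $\mathfrak F_k$ has finitely many nonsingular solutions. Then all these functions are definable in one o-minimal expansion of the real field.*

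*Proof of Theorem 5.4.* In each admissible function, substitute
$$T_i=R'+x_i^2,\qquad y_j=\frac{2\varrho'x_j'}{1+x_j'^2},$$
where $R'$ and $\varrho'$ describe a strictly smaller corner neighborhood. This gives an analytic function on a Euclidean space. Let $\mathfrak F$ be generated by these functions and the coordinates, under affine substitutions and rational operations with nowhere vanishing denominators. It is closed under differentiation.

Suppose that a finite system from $\mathfrak F$ has infinitely many isolated solutions. Then it has an isolated solution that is not standard. Introduce an additional variable for each argument of each admissible function that occurs.

Treat the infinite $T$-arguments as large variables. Recenter all finite variables at their standard parts, and replace every other infinite variable by its reciprocal. Clear denominators, using $T=(Te^{-T})/e^{-T}$. The system becomes a finite set of equations and nonvanishing conditions on admissible germs, and our solution becomes a point near the corner.

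Proposition A.1, with $\mathfrak q=\{0\}$, joins this point to a standard arc within the solution set. Since the point is isolated, both the path and the arc are constant. The point is therefore standard, which is a contradiction. Theorem C now applies. ∎
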